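\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\def\ev#1{\langle #1 \rangle}
\def\up{\uparrow}
\def\down{\downarrow}
\def\Tr{\operatorname{Tr}}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}

\begin{document}

\title{Dynamical bulk viscosity from the direction dependence\\
of two-body loss in ultracold atomic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dynamical bulk viscosity of a quantum gas can be obtained
from mean atom numbers alone, at any temperature. A light pulse that both
shifts and absorbs atom pairs moves the complex scattering length $a$ around a
closed loop. Reversing the loop leaves the equilibrium loss and the
quantum-jump backaction unchanged. To second order in the pulse, the two
directions differ by $8d^2V\Sigma\bar\zeta/\hbar$ lost atoms, where $d$ is the
dimension, $V$ the volume, $\Sigma$ the area enclosed in the plane of $\ln a$,
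and $\bar\zeta$ the viscosity spectrum averaged over a known window. Neither
the loss covariance nor the temperature is needed. We bound the higher orders
uniformly in the volume at fixed cutoff. For the zero-range Fermi gas with
$1/a\le0$, we sum them exactly at second virial order. For extensive number
fluctuations, the required number of shots falls as the inverse of the atom
number. We prove that no model-independent scheme based on total counts of
resonant loss, including the recently proposed covariance scheme, can achieve
this scaling.
\end{abstract}

\maketitle

\section{Introduction}

Transport coefficients describe how an interacting system returns to
equilibrium, and they contain information that is absent from its equation of
state. The bulk viscosity is a particularly sensitive example. It vanishes in a
scale-invariant fluid such as the normal unitary Fermi gas~\cite{Son}, and
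therefore measures how scale invariance is broken~\cite{Dusling}. For
zero-range interactions its spectrum $\zeta(\omega)$ is given by the response
function of Tan's contact~\cite{Enss,Nishida,Hofmann,FN20}. It is difficult to
measure, since its effect on a flow is small compared with that of the shear
viscosity~\cite{Elliott}.

Two-body loss offers direct access to the contact~\cite{BH,BHL}, and
photoexcitation of pairs has made this a precise method~\cite{Jager}. Zhang,
Tajima, and Kato~\cite{ZTK} recently extended the idea to $\zeta(\omega)$. They
showed that the covariance of the loss record is the sum of shot noise, the
symmetrized contact correlator, and a quantum-jump backaction term that can be
taken from the transient of the mean loss. At second order in the fugacity the
transient suffices. In a degenerate gas, however, their method requires a small
correction to the shot noise to be resolved. The precision of such a variance
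measurement does not improve with the atom number $N$.

In this work, we remove the need for the covariance at all temperatures. The
same light, detuned from resonance, also shifts the real part of the scattering
length~\cite{Fedichev,Bauer}. We compare the mean loss in a pulse with that in
the time-reversed pulse, for example an upward and a downward chirp across the
molecular line. The backaction drops out of the difference, which is
proportional to the bulk viscosity. We then control the corrections at finite
loss strength. Finally, we prove that the gain over resonant loss counting is
unbounded as $N$ grows.

Several ingredients come from earlier work. Fujii and Nishida~\cite{FN18}
showed that the lag of the contact behind a real, time-dependent scattering
length measures $\zeta$ (see also Refs.~\cite{Nishida,Enss}). This lag is the
physical origin of our signal. Their relation concerns a closed system, whereas
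here a single lossy field drives and reads out the gas, and its backaction must
be eliminated. The linear response to dissipation was developed in
Refs.~\cite{Pan,Geier,He}. Area laws are familiar from adiabatic
pumping~\cite{Brouwer}, and opposite circular drives have been used to isolate
the Hall response~\cite{Tran}.

The paper is organized as follows. Section~\ref{Sec2} defines the model. In
Sec.~\ref{Sec3} we derive the relation between the loss asymmetry and
$\zeta(\omega)$ and give its corrections. In Sec.~\ref{Sec4} we compare the
number of shots with that of loss counting, and Sec.~\ref{Sec5} is a summary.
The longer derivations are in the appendices.

\section{Complex-coupling loss model}\label{Sec2}

We set $\hbar=k_B=1$ and consider a two-component Fermi gas in $d$ dimensions,
\begin{align}
H=\int d^d\bm r\Big[-\sum_\sigma\psi_\sigma^\dagger\frac{\nabla^2}{2m}\psi_\sigma
+g\,\psi_\up^\dagger\psi_\down^\dagger\psi_\down\psi_\up\Big].
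\end{align}
The pair field and the total contact are
\begin{align}
\phi=mg\,\psi_\down\psi_\up,\qquad C=\int d^d\bm r\,\phi^\dagger\phi .
\end{align}
During a pulse $|t|\le\tau/2$, the density matrix obeys~\cite{BHL}
\begin{align}\label{eq:lindblad}
\frac{d\rho}{dt}=-i[H+u(t)C,\rho]+\gamma(t)\mathcal D_\phi\rho
+\sum_\sigma\gamma_{1\sigma}\mathcal D_{\psi_\sigma}\rho ,
\end{align}
where $\mathcal D_L\rho=\int d^d\bm r\,(L\rho L^\dagger-\frac12\{L^\dagger L,\rho\})$.
The constants $\gamma_{1\sigma}$ describe one-body loss. The model of
Ref.~\cite{ZTK} has $u=0$ and $\gamma_2=m^2g^2\gamma$, and we call loss with
$u=0$ resonant. The initial state $\rho_0$ commutes with $H$, and
$\ev{\cdots}$ denotes the average in $\rho_0$.

The shift and the loss combine into the complex coupling
\begin{align}
w(t)=u(t)-\frac i2\gamma(t),
\end{align}
which replaces $g$ by $g+m^2g^2w$ between jumps. To first order,
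\begin{align}
\delta\ln a=\frac{w}{c_d},\qquad
c_d=-\frac1{m^2}\frac{\partial g^{-1}}{\partial\ln|a|}.
\end{align}
In three dimensions $c_3=1/(4\pi ma)$. There $g\to0$ in the zero-range limit,
so that $\delta(1/a)=-4\pi mw$ holds to all orders in $w$.

We take $w(t)$ continuous, piecewise smooth, and zero outside the pulse. It
then traces a closed loop. The signed area enclosed by $w/c_d$, counted
positive for counterclockwise motion, is
\begin{align}\label{eq:area}
\Sigma=\frac1{2c_d^2}\operatorname{Im}\int dt\,w^*\dot w
=-\frac1{4\pi c_d^2}\int d\omega\,\omega|\tilde w(\omega)|^2,
\end{align}
where $\tilde w(\omega)=\int dt\,e^{i\omega t}w(t)$.

Such a loop is easy to produce. Light with detuning $\Delta$ from a molecular
line of width $\Gamma$ gives~\cite{Fedichev,Bauer}
\begin{align}\label{eq:line}
w=\frac{w_0\Gamma}{\Delta+i\Gamma/2},
\end{align}
with $w_0$ proportional to the intensity. Sweeping $\Delta$ upward across the
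line moves $w$ counterclockwise around a circle of radius $w_0$. As usual,
Eq.~\eqref{eq:lindblad} assumes that $\Gamma$ is large compared with the
frequencies of the gas and of the modulation.

The mean number of lost atoms is
\begin{align}\label{eq:loss}
\Delta N[w]=\int dt\,\Tr[I(t)\rho(t)],
\end{align}
where $I(t)=2\gamma(t)C+\sum_\sigma\gamma_{1\sigma}N_\sigma$. Our observable
is the loss asymmetry
\begin{align}
\cA=\Delta N[w]-\Delta N[w^{\rm R}],\qquad w^{\rm R}(t)=w(-t).
\end{align}
It equals the difference between the mean final atom numbers of the two runs,
so the initial number need not be measured.

\section{Loss asymmetry and bulk viscosity}\label{Sec3}

With $C(t)=e^{iHt}Ce^{-iHt}$, we define
\begin{align}
\chi(t)=i\ev{[C(t),C]}
=2i\int\frac{d\omega}{2\pi}e^{-i\omega t}\chi''(\omega).
\end{align}
Stationarity implies that $\chi(t)$ and $\chi''(\omega)$ are real and odd. For
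a uniform gas in equilibrium, the Kubo formula reads~\cite{Enss,FN20}
\begin{align}\label{eq:kubo}
\zeta(\omega)=\frac{c_d^2}{d^2V}\frac{\chi''(\omega)}{\omega}.
\end{align}

We first set $\gamma_{1\sigma}=0$. To first order in $w$,
Eq.~\eqref{eq:lindblad} gives
\begin{align}
\Tr[C\rho(t)]=\ev C+\int^t\! ds\,[b(t-s)\gamma(s)-\chi(t-s)u(s)],
\end{align}
where $b(t)=\Tr[C(t)\mathcal D_\phi\rho_0]$. This kernel contains the depletion
and heating caused by the loss. For constant $\gamma$, $4\gamma^2b(t)$ is the
backaction term $\mathcal B_2(t)$ of Ref.~\cite{ZTK}. Through second order,
\begin{align}\label{eq:second}
\Delta N={}&2\ev C\int dt\,\gamma(t)
+\iint dt\,ds\,\gamma(t)\,b(|t-s|)\,\gamma(s)\nonumber\\
&-2\iint_{t>s}dt\,ds\,\gamma(t)\,\chi(t-s)\,u(s).
\end{align}
The first line is unchanged by $\gamma(t)\to\gamma(-t)$, whatever the function
$b$ is. For the second line in the reversed run, we substitute
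$(t,s)\to(-t,-s)$ and use $\chi(-t)=-\chi(t)$. This gives the same integrand
over the region $t<s$, with the opposite sign. The second-order asymmetry is
therefore
\begin{align}\label{eq:A2}
\cA^{(2)}&=-2\iint dt\,ds\,\gamma(t)\chi(t-s)u(s)\nonumber\\
&=4\int\frac{d\omega}{2\pi}\chi''(\omega)
\operatorname{Im}(\tilde\gamma^*\tilde u)\nonumber\\
&=\frac2\pi\int_0^\infty\! d\omega\,\chi''(\omega)
\big[|\tilde w(-\omega)|^2-|\tilde w(\omega)|^2\big].
\end{align}
In the last step we used
$|\tilde w|^2=|\tilde u|^2+|\tilde\gamma|^2/4-\operatorname{Im}(\tilde\gamma^*\tilde u)$,
whose first two terms are even in $\omega$.

One-body loss leaves Eq.~\eqref{eq:A2} unchanged if $\gamma(t)$ is even. The
two runs then have identical loss rates, so all terms that do not contain $u$
cancel. The only further term of second order is proportional to
$\gamma_{1\sigma}u\ev{[N_\sigma,C]}=0$. We assume an even $\gamma(t)$ whenever
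$\gamma_{1\sigma}\ne0$.

Combining Eqs.~\eqref{eq:area}, \eqref{eq:kubo}, and \eqref{eq:A2} for
$\Sigma\neq0$, we obtain our main result,
\begin{align}\label{eq:main}
\cA^{(2)}=8d^2V\,\Sigma\,\bar\zeta,\qquad
\bar\zeta=\int_0^\infty d\omega\,K(\omega)\zeta(\omega).
\end{align}
The window
\begin{align}
K(\omega)=\frac{\omega\,[|\tilde w(-\omega)|^2-|\tilde w(\omega)|^2]}
{4\pi c_d^2\,\Sigma}
\end{align}
depends only on the pulse, and it integrates to one by Eq.~\eqref{eq:area}.
No expansion in the fugacity or in $g$ has been made, and the temperature does
not appear. Equation~\eqref{eq:A2} also holds in a trap and for spin-imbalanced
or nonthermal stationary states. At unitarity, the product $\Sigma\bar\zeta$ is
to be read as the area in the plane of $1/a$ times the limit of
$a^2\bar\zeta$.

Stretching the pulse, $w(t)\to w(t/s)$, preserves $\Sigma$ and maps $K(\omega)$
to $sK(s\omega)$. If $\zeta(\omega)$ is bounded and continuous at zero,
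dominated convergence gives $\bar\zeta\to\zeta(0)$ as $s\to\infty$. A slow loop
of any shape thus measures the static bulk viscosity. In three dimensions the
asymmetry is $72V\zeta(0)\Sigma$ atoms.

To resolve the spectrum, we choose $\Delta=(\Gamma/2)\tan(\Omega t/2)$ in
Eq.~\eqref{eq:line}. This sequence of chirps gives
\begin{align}\label{eq:circle}
w(t)=-iw_0(1+e^{i\Omega t}),\qquad |t|\le\tau/2,
\end{align}
where the number of cycles $\Omega\tau/2\pi$ is an odd integer. Here $\gamma$
is even and $u$ is odd, so terms even in $u$ cancel from $\cA$ at every order.
From $\tilde w=-2iw_0\Omega\sin(\omega\tau/2)/[\omega(\omega+\Omega)]$ we find
\begin{align}\label{eq:window}
\Sigma=\frac{\Omega\tau w_0^2}{2c_d^2},\qquad
K(\omega)=\frac{8\Omega^2}{\pi\tau}
\frac{\sin^2(\omega\tau/2)}{(\omega^2-\Omega^2)^2}.
\end{align}
The window is nonnegative and tends to $\delta(\omega-\Omega)$ for many cycles.
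The two-body loss itself, $\Delta N\simeq4w_0\ev C\tau$, calibrates the
intensity. To leading order,
\begin{align}
\bar\zeta=\frac{4c_d^2\ev C^2\tau}{d^2V\Omega}\,\frac{\cA}{(\Delta N)^2}.
\end{align}

We now turn to the corrections at finite loss strength. A macroscopic sample
loses many atoms in each pulse, so it matters whether the expansion parameter
grows with the volume. We regularize Eq.~\eqref{eq:lindblad} on a cubic lattice
of $N_s$ sites with finite-range hopping and $C=\sum_x\phi_x^\dagger\phi_x$.
The pulse strength per site is $\vartheta=\int dt\,\nu(t)$, where
\begin{align}\label{eq:nu}
\nu(t)=\|\phi_x\|^2\big(|u(t)|+\gamma(t)\big)+\sum_\sigma\gamma_{1\sigma}.
\end{align}
For every stationary state and every $\vartheta$, we show in
Appendix~\ref{appA} that
\begin{align}\label{eq:remainder}
|\cA-\cA^{(2)}|\le c\,N_s\,(1+v\tau)^{2d}\,\vartheta^3 .
\end{align}
Here $v$ is a Lieb-Robinson velocity in lattice units, and $c$ is independent
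of the state, the pulse, and $N_s$. Since $\cA^{(2)}$ is of order
$N_s\vartheta^2$, the accuracy is set by the intensity and does not deteriorate
in a large sample.

The bound~\eqref{eq:remainder} depends on the lattice cutoff. A cutoff-free
result can be obtained at second order in the fugacity $z$. For $d=3$,
$\gamma_{1\sigma}=0$, $1/a\le0$, and a long pulse of the
form~\eqref{eq:circle}, all orders in the intensity can be summed (see
Appendix~\ref{appB}):
\begin{align}\label{eq:exact}
\frac{\cA}{V\tau}&=\frac{8\sqrt2\,z^2}{\pi\lambda^3}
\sum_{n=1}^\infty\eta^{2n}\big(1-e^{-n\beta\Omega}\big)W_n(\eta),\\
W_n(\eta)&=\int_0^\infty dE\,
\frac{m\,e^{-\beta E}\sqrt{E(E+n\Omega)}}{\prod_{j=0}^{n}Q(E+j\Omega)}.
\label{eq:Wn}
\end{align}
Here $\beta=1/T$, $\lambda=\sqrt{2\pi/(mT)}$, $\eta=4\pi mw_0$, and
$Q(E)=a^{-2}+(\eta+\sqrt{mE})^2$. Every term is positive, so the upward chirp
removes more atoms at any intensity. Comparing the limit $\eta\to0$ with
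$\cA^{(2)}=4w_0^2\tau\chi''(\Omega)$ gives
\begin{align}
\frac{\chi''(\Omega)}V=\frac{32\sqrt2\,\pi m^2z^2}{\lambda^3}
\big(1-e^{-\beta\Omega}\big)W_1(0).
\end{align}
This is the known virial spectrum~\cite{Enss,Nishida,Hofmann}, quoted as
Eq.~(29) in Ref.~\cite{ZTK}. The agreement is an independent check of the sign
and the prefactor in Eq.~\eqref{eq:main}.

Equation~\eqref{eq:exact} also gives an explicit error bar. Let $y=\eta|a|$ be
the radius of the loop in the plane of $\ln a$. For $y<1$,
\begin{align}\label{eq:twosided}
(1-y)^2\le\frac{\cA}{\cA^{(2)}}\le\frac{1+y^2}{(1-y^2)^3}
\end{align}
for all $\Omega$ and $T$ at this virial order. At unitarity the relative error
is $O[(\eta/k_*)\ln(k_*/\eta)]$ as $\eta\to0$, where
$k_*=\sqrt{m\min(T,\Omega)}$.

\section{Comparison with loss-counting statistics}\label{Sec4}

Suppose that the final atom number is measured in $M$ independent shots for
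each direction. We assume that its variance, including preparation and
detection noise, is $FN$ with $F$ independent of $N$. The difference of the two
sample means estimates $\cA$ without bias and has variance $2FN/M$. To leading
order in the pulse, a relative statistical error $\varepsilon$ is reached for
\begin{align}\label{eq:shots}
M\ge\frac{F}{32\,d^4\,\Sigma^2\,(V\bar\zeta/N)^2}\,\frac1{N\varepsilon^2}.
\end{align}
By Eq.~\eqref{eq:remainder}, the pulse needed for a given systematic error does
not depend on $N$. The number of shots therefore falls as $1/N$ until a single
pair suffices.

The covariance scheme behaves differently. Let $\kappa_j$ be the cumulants of
the number of lost atoms. The sample variance fluctuates with variance
$\kappa_4/M+2\kappa_2^2/(M-1)$. For extensive cumulants its error is thus
proportional to $V/\sqrt M$. The contact correlator to be extracted is also
proportional to $V$, and the volume cancels.

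A better pulse shape or estimator cannot remove this limitation. In
Appendix~\ref{appC} we prove the following statement. For every sufficiently
small $\varepsilon>0$ there are two systems, A and B, of arbitrarily large
size. They are in equilibrium at the same temperature, have the same mean atom
number $N$, and satisfy $\chi''_{\rm B}=(1+\varepsilon)\chi''_{\rm A}\neq0$.
With constants $c_1,c_2>0$ independent of $N$ and $\varepsilon$:
\begin{enumerate}
\item[(i)] A and B have the same mean loss for every predetermined resonant
pulse, of any shape and strength.
\item[(ii)] For all sufficiently large $N$, every resonant protocol needs more
than $c_1/\varepsilon^2$ shots to distinguish A from B with success probability
$3/4$. The protocol may use the complete time-resolved record of the total
loss, the final atom number, and feedback on $\gamma(t)$.
\item[(iii)] One forward and one reversed loop distinguish them with success
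probability at least $3/4$ as soon as $N\ge c_2/\varepsilon^2$.
\end{enumerate}

The systems A and B consist of bosonic pair modes and are not the uniform Fermi
gas. The statement therefore restricts methods that do not assume a model for
the gas. The reconstruction of Ref.~\cite{ZTK} is of this kind, since it uses
only the Lindblad equation and thermal equilibrium. Statement (i) shows that
such a method cannot dispense with the noise as long as $u=0$. Statements (ii)
and (iii) show that the real part of the coupling reduces the number of shots
by an arbitrarily large factor. Spatially resolved counting is not covered by
(ii).

\section{Summary}\label{Sec5}

We have shown that the dynamical bulk viscosity is measured by the difference
in mean atom loss between a loop of the complex scattering length and its
reverse. Compared with the covariance scheme of Ref.~\cite{ZTK}, the method
needs no noise measurement, no separate determination of the backaction, and no
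thermometry. Its statistical error decreases with the atom number, which is
impossible for model-independent methods based on total resonant loss.

The viscosity formula is the leading term in the light intensity. We have
bounded the remainder at any density for a fixed cutoff, and evaluated it
without a cutoff at second virial order for $1/a\le0$. A cutoff-independent
bound at finite density remains open.

Equation~\eqref{eq:A2} also bears on the extensions to other dimensions and to
three-body loss suggested in Ref.~\cite{ZTK}. It holds for every $d$. If $\phi$
removes $k$ atoms, the only change is a factor $k/2$ from
Eq.~\eqref{eq:loss}. A loop of a complex three-body coupling thus measures the
response function of the three-body contact. It would be interesting to find an
optical scheme that produces such a loop.

\appendix

\section{Volume-Independent Bound on the Remainder}\label{appA}

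Let $\alpha_t(O)=e^{iHt}Oe^{-iHt}$, and let $\cV(t)=\sum_y\cV_y(t)$ be the
Heisenberg-picture generator of the terms in Eq.~\eqref{eq:lindblad} that
contain $u$, $\gamma$, or $\gamma_{1\sigma}$. We also write $I=\sum_xI_x$. From
Eq.~\eqref{eq:nu},
\begin{align}\label{eq:norms}
\|\cV_y(t)O\|\le2\nu(t)\|O\|,\qquad\|I_x(t)\|\le2\nu(t).
\end{align}
All observables below have even fermion parity. An even operator commutes with
the fields outside its support $X$. Hence $\cV_yO=0$ for $y\notin X$, while for
$y\in X$ the operator $\cV_yO$ is even and supported in $X$.

We use the Lieb-Robinson bound for lattice fermions in the following form
(Theorem~3.1 and Sec.~4 of Ref.~\cite{NSY}). For an even finite-range
Hamiltonian with uniformly bounded terms, there are size-independent constants
$c_0,\mu,v>0$ with this property. For every even $O$ supported in $X$ and every
$R\ge0$, there is an even $O'$ supported within distance $R$ of $X$ such that
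$\|O'\|\le\|O\|$ and
\begin{align}\label{eq:LR}
\|\alpha_t(O)-O'\|\le c_0|X|\,\|O\|\,e^{-\mu(R-v|t|)}.
\end{align}

Applying Duhamel's formula twice gives the exact identity
\begin{align}\label{eq:duhamel}
\Tr[I_x(t)\rho(t)]={}&\ev{I_x(t)}
+\int^t ds\,\ev{\cV(s)\alpha_{t-s}I_x(t)}\nonumber\\
&+\iint_{s'<s<t}\!ds\,ds'\sum_{y,z}\Tr[\rho(s')Y_{yz}],
\end{align}
where
\begin{align}
Y_{yz}=\cV_z(s')\,\alpha_{s-s'}\,\cV_y(s)\,\alpha_{t-s}\,I_x(t).
\end{align}
The first line of Eq.~\eqref{eq:duhamel} produces $\cA^{(2)}$. In the second
line $\rho(s')$ is the exact density matrix, so each trace is bounded by
$\|Y_{yz}\|$.

Let $r=\max(|y-x|,|z-x|)$. For $r\ge1$ put $R=\lfloor(r-1)/2\rfloor$, and
replace the two evolutions in $Y_{yz}$ successively by their
approximations~\eqref{eq:LR}. After the first replacement, the operator is
supported within distance $R$ of $x$. If $|y-x|=r$, it is annihilated by
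$\cV_y$. Otherwise $|z-x|=r$. The support after the second replacement then
lies within distance $2R<r$ of $x$, and $\cV_z$ annihilates the operator. Only
the two approximation errors remain. Together with Eq.~\eqref{eq:norms}, this
gives
\begin{align}
\frac{\|Y_{yz}\|}{8\nu(t)\nu(s)\nu(s')}
\le\min\big\{1,\;c'(1+r)^de^{-\mu(r/2-v\tau)}\big\}
\end{align}
with a constant $c'$.

There are at most $(1+8v\tau)^{2d}$ pairs $(y,z)$ with $r\le4v\tau$. For the
other pairs the right-hand side is at most $c'(1+r)^de^{-\mu r/4}$, whose sum
over $y$ and $z$ is bounded by a constant. The ordered time integral of
$\nu(t)\nu(s)\nu(s')$ is $\vartheta^3/6$ in both runs. Summing over $x$ and
adding the two runs proves Eq.~\eqref{eq:remainder}.

\section{Exact Loss Asymmetry at Second Virial Order}\label{appB}

\subsection{Floquet amplitudes}

At order $z^2$, the loss comes from independent pairs of opposite spin. A jump
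leaves the vacuum, so only the two-body problem with a complex scattering
length is needed. For $1/a\le0$ the initial state contains no bound pairs. We
take the term of order $z^2$ first and then let $\tau\to\infty$. The loss rate
is then given by Floquet scattering from a zero-range potential (see
Ref.~\cite{Sykes} for real couplings) with
\begin{align}
\frac1{a(t)}=\kappa+i\eta\,e^{\pm i\Omega t},\qquad\kappa=\frac1a+i\eta .
\end{align}
The upper sign is the forward run. The drive contains only one sign of the
frequency, which makes the problem triangular, as for other one-sided complex
potentials~\cite{Berry,Longhi}.

For a collision energy $E=k^2/m$, the relative wave function is
\begin{align}
\Psi=e^{i\bm k\cdot\bm r-iEt}+\sum_nf_n^\pm\frac{e^{ik_n^\pm r-iE_n^\pm t}}r,
\end{align}
where $E_n^\pm=E\mp n\Omega$ and $k_n^\pm=\sqrt{mE_n^\pm}$. In closed channels
$\operatorname{Im}k_n^\pm>0$. The boundary condition $\Psi\propto1/r-1/a(t)$ at
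$r\to0$ gives
\begin{align}
(\kappa+ik_n^\pm)f_n^\pm=-\delta_{n0}-i\eta f_{n-1}^\pm .
\end{align}
The factor on the left never vanishes, since its imaginary part is at least
$\eta$. A nonzero $f^\pm_{-1}$ would grow without bound as $n\to-\infty$. Thus
$f_n^\pm=0$ for $n<0$, and
\begin{align}\label{eq:fn}
f_n^\pm=-\frac{(-i\eta)^n}{\prod_{j=0}^n(\kappa+ik_j^\pm)}\qquad(n\ge0).
\end{align}

Subtracting the outgoing flux from the extinction gives the time-averaged rate
coefficient for loss events,
\begin{align}\label{eq:K2}
K_2^\pm(E)=\frac{8\pi}m\Big[\operatorname{Im}f_0^\pm
-\sum_{n\ge0}\operatorname{Re}k_n^\pm\,|f_n^\pm|^2\Big].
\end{align}
Each event removes two atoms. Integrating the pair distribution
$z^2e^{-\beta(P^2/4m+E)}$ over the total momentum $\bm P$ and over $\bm k$, we
find
\begin{align}\label{eq:thermal}
\frac{\Delta N^\pm}{V\tau}=\frac{\sqrt2\,mz^2}{\pi^2\lambda^3}
\int_0^\infty dE\,e^{-\beta E}k\,K_2^\pm(E).
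\end{align}

The amplitude $f_0^\pm$ is the same in both runs and cancels from $\cA$. In an
open channel of energy $E'$, $|\kappa+i\sqrt{mE'}|^2=Q(E')$. For the reversed
run, therefore,
\begin{align}
\int_0^\infty dE\,e^{-\beta E}k\,k_n^-|f_n^-|^2=\eta^{2n}W_n(\eta).
\end{align}
In the forward run, channel $n$ is open only for $E>n\Omega$, and all channels
$0\le j\le n$ are then open too. Shifting $E\to E+n\Omega$ and replacing $j$ by
$n-j$ gives the same integral multiplied by $e^{-n\beta\Omega}$. Inserting both
results into Eqs.~\eqref{eq:K2} and \eqref{eq:thermal} proves
Eq.~\eqref{eq:exact}.

\subsection{Error bounds}

The term $\cA^{(2)}$ is the $n=1$ term of Eq.~\eqref{eq:exact} with $W_1(0)$ in
place of $W_1(\eta)$. For an upper bound we use
\begin{align}
1-e^{-n\beta\Omega}&\le n\,(1-e^{-\beta\Omega}),\nonumber\\
E+n\Omega&\le n\,(E+\Omega),
\end{align}
together with $W_1(\eta)\le W_1(0)$. Bounding the factors with $j\ge2$ in
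Eq.~\eqref{eq:Wn} by $Q\ge a^{-2}$ gives
\begin{align}
\frac{\cA}{\cA^{(2)}}\le\sum_{n\ge1}n^2y^{2(n-1)}=\frac{1+y^2}{(1-y^2)^3}.
\end{align}
Using $Q(E+j\Omega)\ge jm\Omega$ instead gives $\cA/\cA^{(2)}\le(1+x)e^x$ with
$x=\eta^2/(m\Omega)$. This second bound holds for all $\eta$, also at
unitarity, and shows that the series converges.

For a lower bound we keep only $n=1$. Let $Q_0$ be $Q$ at $\eta=0$. Then
\begin{align}
Q-Q_0\le2\eta(\eta+k)\le\eta|a|\,Q .
\end{align}
Hence $W_1(\eta)\ge(1-y)^2W_1(0)$, which completes the proof of
Eq.~\eqref{eq:twosided}.

At unitarity, $W_1(0)=(2/m)\int_0^\infty dk\,\varpi(k)$ with
$\varpi=e^{-\beta k^2/m}/\sqrt{k^2+m\Omega}$. For finite $\eta$ the integrand is
multiplied by at least $[k/(k+\eta)]^4\ge1-4\eta/(k+\eta)$. The function
$\varpi$ decreases, and $\varpi(k_*)\ge\varpi(0)/(\sqrt2e)$. Splitting the
integral at $k_*$, we obtain
\begin{align}
\frac{\cA}{\cA^{(2)}}\ge1-\frac{4\eta}{k_*}
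\Big[1+\sqrt2\,e\ln\Big(1+\frac{k_*}\eta\Big)\Big].
\end{align}

\section{Number of Shots in Resonant Loss Counting}\label{appC}

\subsection{The two systems}

A cell consists of two bosonic pair modes $b=(b_1,b_2)^{\rm T}$ with
\begin{align}
H_{\rm cell}=b^\dagger\Big(\epsilon+\frac{\Omega_0}2\sigma_y\Big)b .
\end{align}
The energy $\epsilon>\Omega_0/2$ is measured from the pair chemical potential.
Each cell has the jump operator $\phi=b_1$, which removes two atoms, and $C$ is
the sum of $b_1^\dagger b_1$ over the cells. There is no one-body loss.

Let $n_\pm$ be the Bose occupations of the levels $\epsilon\pm\Omega_0/2$, and
put $\bar n=(n_-+n_+)/2$ and $p=(n_--n_+)/2$. The one-body density matrix is
$\bar n-p\sigma_y$, and a cell contributes
\begin{align}\label{eq:cellchi}
\chi''(\omega)=\frac{\pi p}2
\big[\delta(\omega-\Omega_0)-\delta(\omega+\Omega_0)\big].
\end{align}
We fix $\beta$ and $\Omega_0$ and tune $\bar n$ through $\epsilon$. The relation
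$n_-(1+n_+)=e^{\beta\Omega_0}n_+(1+n_-)$ gives
\begin{align}
p(\bar n)=\frac{\sqrt{1-\theta^2+\theta^2(2\bar n+1)^2}-1}{2\theta},
\end{align}
where $\theta=\tanh(\beta\Omega_0/2)<1$. This function has $p''>0$.

Both systems consist of $\mathcal N$ independent blocks of two cells. In A both
cells have $\bar n=1$, and in B they have $\bar n=1\pm h$. The mean atom number
is $N=8\mathcal N$ in both. By Eq.~\eqref{eq:cellchi},
$\chi''_{\rm B}=(1+\varepsilon)\chi''_{\rm A}$ with
\begin{align}\label{eq:eps}
\varepsilon=\frac{p''(1)}{2p(1)}h^2+O(h^4).
\end{align}

\subsection{Resonant protocols}

The thermal state of a cell is a Gaussian mixture of coherent
states~\cite{Glauber}, with amplitudes $\xi\in\mathbb C^2$ of covariance
$\overline{\xi\xi^\dagger}=\bar n-p\sigma_y$. A coherent state is unchanged by
a jump and stays coherent between jumps. Its amplitude obeys
\begin{align}\label{eq:amp}
\dot\xi=\Big[-i\epsilon-\frac{i\Omega_0}2\sigma_y-iw(t)P_1\Big]\xi,
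\end{align}
where $P_1$ projects onto the first mode. For $u=0$, the last two terms are
real matrices. Thus $\xi(t)=e^{-i\epsilon t}O(t)\xi(0)$, where $O(t)$ is real
and the same for all cells. This remains true if $\gamma(t)$ depends on the
earlier record.

We define the real symmetric matrix
\begin{align}
X=\sum_{\rm cells}\operatorname{Re}\big[\xi(0)\xi(0)^\dagger\big].
\end{align}
Given the initial amplitudes and the earlier record, loss events occur at the
total rate $\gamma(t)[OXO^{\rm T}]_{11}$. The final number of pairs is Poisson
distributed with mean $\Tr[OXO^{\rm T}]$. The data of any resonant protocol
therefore depend on the initial amplitudes only through $X$, by a random rule
that is the same for A and B. Since $\sigma_y$ is imaginary, the mean of $X$ is
$2\mathcal N$ times the unit matrix in both systems. For a predetermined pulse
the mean loss is linear in $X$, which proves (i).

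To prove (ii), we regard $X$ as a sum of $\mathcal N$ independent, identically
distributed vectors in $\mathbb R^3$. Writing $\xi=\xi'+i\xi''$, a cell
contributes $\xi'\xi'^{\rm T}+\xi''\xi''^{\rm T}$. This map from $\mathbb R^4$
to $\mathbb R^3$ has full rank almost everywhere, so the contribution has a
probability density. Its covariance matrix $G(\bar n)$ is therefore positive
definite. It is also smooth in $\bar n$, being quadratic in $\bar n$ and $p$.
The block covariances are $G_{\rm A}=2G(1)$ and $G_{\rm B}=G(1+h)+G(1-h)$. By
Eq.~\eqref{eq:eps}, they differ by $O(h^2)=O(\varepsilon)$. The relative
entropy of the centered Gaussians with these covariances is
\begin{align}
D=\frac12\big[\Tr(G_{\rm A}^{-1}G_{\rm B})-3
-\ln\det(G_{\rm A}^{-1}G_{\rm B})\big]\le c_3\varepsilon^2
\end{align}
for a constant $c_3$ and all sufficiently small $\varepsilon$.

Prokhorov's theorem states that a centered, normalized sum of independent,
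identically distributed random vectors with a density and finite second moments
converges to a Gaussian in total variation (see Theorem~2.2 of
Ref.~\cite{Bally}). Since the means of $X$ agree, we may use the same centering
for A and B. Let $e_{\mathcal N}\to0$ be the sum of the two distances from the
Gaussian limits. The total variation distance $d_M$ between the data of $M$
shots for A and for B cannot exceed that between $M$ independent copies of $X$.
Pinsker's inequality and the additivity of relative entropy then give
\begin{align}
d_M\le\sqrt{MD/2}+Me_{\mathcal N}
\end{align}
for every protocol. Put $c_1=1/(8c_3)$. For $M\le c_1/\varepsilon^2$ the first
term is at most $1/4$, and for large $\mathcal N$ the second is less than
$1/4$. With equal prior probabilities, the success probability of any test is
at most $(1+d_M)/2<3/4$. This proves (ii).

\subsection{Forward and reversed loops}

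Let $U$ be the propagator of Eq.~\eqref{eq:amp} over a pulse. The mean loss of
a cell is exactly $2\Tr[(\bar n-p\sigma_y)(1-U^\dagger U)]$, and $U^\dagger U$
is independent of $\epsilon$. The asymmetry of a cell thus has the form
$q_0\bar n+q_1p$, with coefficients that depend only on the pulse and on
$\Omega_0$. Equations~\eqref{eq:A2} and \eqref{eq:cellchi} give
\begin{align}
q_1=|\tilde w(-\Omega_0)|^2-|\tilde w(\Omega_0)|^2+O(w^3).
\end{align}
We fix a weak loop with $q_1\neq0$, for example Eq.~\eqref{eq:circle} with
$\Omega=\Omega_0$ and small $w_0$. Since the sum of $\bar n$ is the same in A
and B,
\begin{align}
\cA_{\rm B}-\cA_{\rm A}=2\mathcal N q_1\,p(1)\,\varepsilon .
\end{align}
The cells are independent and their number fluctuations are bounded, so the
difference of the two final atom numbers has variance $O(\mathcal N)$. We
compare this difference with $(\cA_{\rm A}+\cA_{\rm B})/2$. By Chebyshev's
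inequality the error probability is $O[1/(\mathcal N\varepsilon^2)]$, which
proves (iii).

\begin{thebibliography}{99}
\bibitem{Son} D. T. Son, Phys. Rev. Lett. \textbf{98}, 020604 (2007).
\bibitem{Dusling} K. Dusling and T. Sch\"afer, Phys. Rev. Lett. \textbf{111},
120603 (2013).
\bibitem{Enss} T. Enss, Phys. Rev. Lett. \textbf{123}, 205301 (2019).
\bibitem{Nishida} Y. Nishida, Ann. Phys. (N.Y.) \textbf{410}, 167949 (2019).
\bibitem{Hofmann} J. Hofmann, Phys. Rev. A \textbf{101}, 013620 (2020).
\bibitem{FN20} K. Fujii and Y. Nishida, Phys. Rev. A \textbf{102}, 023310
(2020).
\bibitem{Elliott} E. Elliott, J. A. Joseph, and J. E. Thomas, Phys. Rev. Lett.
\textbf{112}, 040405 (2014).
\bibitem{BH} E. Braaten and H.-W. Hammer, \emph{Universal relation for the
inelastic two-body loss rate}, arXiv:1302.5617.
\bibitem{BHL} E. Braaten, H.-W. Hammer, and G. P. Lepage, Phys. Rev. A
\textbf{95}, 012708 (2017).
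\bibitem{Jager} M. J\"ager and J. Hecker Denschlag, Phys. Rev. Lett.
\textbf{132}, 263401 (2024).
\bibitem{ZTK} T. Zhang, H. Tajima, and T. Kato, \emph{Two-body loss dynamics as
a probe of dynamical bulk viscosity in ultracold atomic gases},
arXiv:2606.01835.
\bibitem{Fedichev} P. O. Fedichev, Yu. Kagan, G. V. Shlyapnikov, and
J. T. M. Walraven, Phys. Rev. Lett. \textbf{77}, 2913 (1996).
\bibitem{Bauer} D. M. Bauer, M. Lettner, C. Vo, G. Rempe, and S. D\"urr,
Nat. Phys. \textbf{5}, 339 (2009).
\bibitem{FN18} K. Fujii and Y. Nishida, Phys. Rev. A \textbf{98}, 063634
(2018).
\bibitem{Pan} L. Pan, X. Chen, Y. Chen, and H. Zhai, Nat. Phys. \textbf{16},
767 (2020).
\bibitem{Geier} K. T. Geier and P. Hauke, PRX Quantum \textbf{3}, 030308
(2022).
\bibitem{He} X. He and Y. Chen, \emph{Dissipative spectroscopy},
arXiv:2602.14557.
\bibitem{Brouwer} P. W. Brouwer, Phys. Rev. B \textbf{58}, R10135 (1998).
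\bibitem{Tran} D. T. Tran, A. Dauphin, A. G. Grushin, P. Zoller, and
N. Goldman, Sci. Adv. \textbf{3}, e1701207 (2017).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math.
\textbf{717}, 93 (2018), arXiv:1705.08553.
\bibitem{Sykes} A. G. Sykes, H. Landa, and D. S. Petrov, \emph{Two- and
three-body problem with Floquet-driven zero-range interactions},
arXiv:1704.01089.
\bibitem{Berry} M. V. Berry, J. Phys. A \textbf{31}, 3493 (1998).
\bibitem{Longhi} S. Longhi, \emph{Non-Hermitian Floquet invisibility},
arXiv:1612.00708.
\bibitem{Glauber} R. J. Glauber, Phys. Rev. \textbf{131}, 2766 (1963).
\bibitem{Bally} V. Bally and L. Caramellino, \emph{Asymptotic development for
the CLT in total variation distance}, arXiv:1407.0896.
\end{thebibliography}

\end{document}
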